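\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defs}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Density Bound for $C_7$-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Postle and Smith-Roberge proved that every $C_7$-critical graph $G$ other than $C_3$ and $C_5$ has at least $\frac{17v(G)-2}{15}$ edges. Their proof uses the potential method, a long list of reducible configurations, and five rounds of discharging. We give a short, self-contained proof that needs none of these. It adapts to colourings a least-squares argument recently used by Jafari for circular flows. The proof treats all odd cycles at once and gives more: if $G$ is $C_{2t+1}$-critical and is not a cycle, then $e(G)\geq\frac{(2t+1)v(G)-(2t-2)}{2t}$. For $t=3$ this reads $e(G)\geq\frac{7v(G)-4}{6}$, and for $t=2$ it is the density theorem of Dvo\v{r}\'ak and Postle.
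\end{abstract}

\section{Introduction and Notation}

A lower bound on the number of edges in the minimal obstructions to a colouring problem shows that all sufficiently sparse graphs are colourable. This paper concerns the minimal obstructions to admitting a homomorphism\footnote{That is, a map between vertex sets that sends edges to edges.} to an odd cycle. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $t$ always denotes a positive integer.

\begin{defs}
A graph $G$ is \textnormal{$C_{2t+1}$-critical} if it has no homomorphism to $C_{2t+1}$, while each of its proper subgraphs has one.
\end{defs}

Interest in these graphs comes largely from the following conjecture. It is the dual of the planar case of Jaeger's circular flow conjecture \cite{Jaeger}, and for $t=1$ it is Gr\"otzsch's Theorem \cite{Grotzsch}.

\begin{conjecture}\label{jaeger}
Planar graphs of girth at least $4t$ admit homomorphisms to $C_{2t+1}$.
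\end{conjecture}

In 2013, Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} proved a flow theorem which gives the conclusion for girth at least $6t$. For $t=2$, Dvo\v{r}\'ak and Postle \cite{DP} reached girth $10$ by showing that every $C_5$-critical graph $G\neq C_3$ has $e(G)\geq\frac{5v(G)-2}{4}$. For $t=3$, girth $16$ was reached by Cranston and Li \cite{CL} and by Postle and Smith-Roberge \cite{PS}. In 2026, Jafari \cite{Jafari} proved a flow theorem which gives girth $4t+2$ for every $t$, and Naserasr \cite{Naserasr} showed that odd girth $4t+3$ is enough.

These flow theorems yield colourings through planar duality. The main theorem of Postle and Smith-Roberge, in contrast, applies to all graphs.

\begin{thm}[Postle and Smith-Roberge \cite{PS}]\label{main}
Every $C_7$-critical graph $G\notin\{C_3,C_5\}$ satisfies $e(G)\geq\frac{17v(G)-2}{15}$.
\end{thm}

The proof in \cite{PS}, the only one we know of, establishes fifteen structural lemmas about a minimum counterexample and then discharges in five stages. We instead derive Theorem \ref{main} from the following inequality, whose proof uses neither induction nor reducible configurations.

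\begin{thm}\label{general}
If $G$ is $C_{2t+1}$-critical, then
\[
2t\,e(G)-(2t+1)(v(G)-1)\;\geq\;\frac{2e(G)}{v(G)}.
\]
\end{thm}

The left side is an integer and the right side is the average degree, so we obtain a linear bound.

\begin{cor}\label{linear}
If $G$ is $C_{2t+1}$-critical and is not a cycle, then $e(G)\geq\frac{(2t+1)v(G)-(2t-2)}{2t}$.
\end{cor}

The case $t=2$ is the theorem of Dvo\v{r}\'ak and Postle. The case $t=3$ raises the coefficient $\frac{17}{15}$ in Theorem \ref{main} to $\frac76$. Euler's formula gives a further consequence, whose planar case is already known from \cite{Jafari}. For $t=3$ it lowers the girth bounds of $16$ (planar) and $17$ (projective planar) in \cite{PS} to $14$.

\begin{cor}\label{surface}
Planar and projective planar graphs of girth at least $4t+2$ admit homomorphisms to $C_{2t+1}$.
\end{cor}

The central idea of the proof is borrowed. It is to weight the edges by means of spanning trees and then minimize a weighted sum of squares. Jafari \cite{Jafari} used this idea for flows, building on a lattice-coset method of Alon, Buci\'c and Davies; see Naserasr \cite[Section 3]{Naserasr} for an exposition and attributions. Lemma \ref{correction} below is the counterpart, for vertex colourings of graphs that need not be planar, of what \cite{Naserasr} calls the small-correction lemma. What we add is its application to a suitable quotient of a critical graph, together with a rounding step that secures the additive constant in Theorem \ref{main}. We prove every lemma we use, assuming only textbook results such as the Matrix-Tree Theorem.

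\subsection{Outline}
Section \ref{prelim} collects definitions and elementary facts and sketches the argument. Section \ref{structure} constructs the edge weights. Section \ref{rounding} uses them to find colourings, and proves the results stated above. Section \ref{open} discusses sharpness and what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Colourings}

We take $C_{2t+1}$ to have vertex set $\Z_{2t+1}$, with cyclic order $0,t,2t,\dots$. A homomorphism from $G$ to $C_{2t+1}$, which we call a \emph{colouring}, is then given by a map $\phi:V(G)\to\Z$ such that
\[
\phi(v)-\phi(u)\equiv t \text{ or } t+1 \pmod{2t+1}\qquad\text{for every edge } uv.
\]
The condition is symmetric in $u$ and $v$, and it is preserved by adding a constant to $\phi$. The facts in the first lemma are standard and also appear in \cite{PS}.

\begin{lemma}\label{basic}
Let $G$ be $C_{2t+1}$-critical. Then $G$ is $2$-connected, and either $G$ is an odd cycle of length at most $2t-1$, or $e(G)\geq v(G)+2$.
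\end{lemma}

\begin{proof}
Bipartite graphs are colourable, so $v(G)\geq3$. If $G$ were the union of two proper subgraphs with at most one common vertex, we could colour both and add a constant to one colouring to make them agree. Hence $G$ is $2$-connected, and in particular $e(G)\geq v(G)$.

If $e(G)=v(G)$, then $G$ is a cycle. Its length is odd and at most $2t-1$, since all other cycles are colourable.

If $e(G)=v(G)+1$, then $G$ consists of three internally disjoint paths with the same ends. Two of them, say $P$ and $Q$ with $e(P)\geq e(Q)$, have lengths of the same parity. Delete the edges and internal vertices of $P$, and colour what is left. The image of $Q$ is a walk in $C_{2t+1}$, which we may lengthen to a walk of length $e(P)$ with the same ends by going back and forth along one edge. This extends the colouring to $P$, a contradiction.
\end{proof}

\subsection{Quotients}

In this paper a \emph{multigraph} is finite and connected, has at least two vertices, and may have parallel edges but no loops. For a multigraph $H$, let
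\[
\tau(H)=\frac{v(H)-1}{e(H)}.
\]
This is the proportion of the edges of $H$ used by a spanning tree.

\begin{defs}
A \textnormal{quotient} of $H$ is obtained by partitioning $V(H)$ into at least two nonempty parts, deleting the edges inside the parts, and identifying each part to a single vertex. Parallel edges are kept. We call $H$ \textnormal{reduced} if $\tau(H')<\tau(H)$ for every quotient $H'$ of $H$ with $v(H')<v(H)$.
\end{defs}

Note that $H$ is a quotient of itself, and that a quotient of a quotient of $H$ is a quotient of $H$. Comparing quotients by this ratio is familiar from the tree-packing theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, though we do not need that theorem.

\subsection{Laplacians}\label{laplacians}

Let $H$ be a multigraph with an orientation and a root vertex $r$. We regard a vector $x\in\R^{V(H)\setminus\{r\}}$ as a function on $V(H)$ with $x_r=0$. For an edge $f$ directed from $u$ to $v$, let $a_f$ be the integer vector such that $a_f^\top x=x_v-x_u$ for all $x$. Given positive weights $w=(w_f)_{f\in E(H)}$, put
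\[
L(w)=\sum_{f\in E(H)}w_f\,a_fa_f^\top .
\]
This is the weighted Laplacian of $H$ with the row and column of $r$ removed. We use Kirchhoff's classical formula (see \cite[Chapter II]{Bollobas}).

\medskip
\noindent\textbf{Matrix-Tree Theorem.} \emph{We have $\det L(w)=\sum_T\prod_{f\in T}w_f$, where $T$ ranges over the edge sets of the spanning trees of $H$.}
\medskip

In particular, $L(w)$ is invertible.

\subsection{Outline of the Proof of Theorem \ref{main}}

A critical graph that violates Theorem \ref{general} has a reduced quotient $H$ for which $\tau(H)$ is large. By criticality, each part of the corresponding partition can be coloured on its own. It remains to add a constant to the colouring of each part so that the edges between parts are properly coloured. We first find real constants that nearly work, by minimizing a weighted sum of squared errors. With the right weights, the error on \emph{every} edge is then small, and we can round the constants to integers.

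\section{Structure of Reduced Multigraphs}\label{structure}

The only property of reduced multigraphs that we need is the following. In electrical terms, it provides conductances for which conductance times effective resistance is the same on every edge. Choosing weights by minimizing a log-determinant is a standard device; see Barthe \cite{Barthe}, Asadpour et al.\ \cite{AGMOS} and Naserasr \cite[Section 3]{Naserasr}.

\begin{lemma}\label{weights}
If $H$ is reduced, then there are positive weights $w$ such that
\[
w_f\,a_f^\top L(w)^{-1}a_f=\tau(H)\qquad\text{for every } f\in E(H).
\]
\end{lemma}

\begin{proof}
Write $E=E(H)$, $m=e(H)$ and $\tau=\tau(H)$. Let $S$ be a nonempty proper subset of $E$, and let $c(S)$ be the number of components of $(V(H),S)$. We first show that
\begin{equation}\label{rank}
v(H)-c(S)-\tau|S|\geq\frac1m .
\end{equation}
The left side is an integer multiple of $1/m$, so it suffices to show that it is positive. If $c(S)=1$, it equals $\tau(m-|S|)>0$. Otherwise the components define a quotient with $c(S)<v(H)$ vertices and at most $m-|S|$ edges. As $H$ is reduced, $c(S)-1<\tau(m-|S|)=v(H)-1-\tau|S|$. This proves \eqref{rank}.

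For $y\in\R^E$, set $w_f=\exp(y_f)$ and define
\[
\Phi(y)=\log\det L(w)-\tau\sum_{f\in E}y_f
=\log\sum_T\exp\Big(\sum_{f\in T}y_f\Big)-\tau\sum_{f\in E}y_f ,
\]
where the second equality is the Matrix-Tree Theorem. Every spanning tree has $\tau m$ edges, so $\Phi$ is unchanged when the same constant is added to all coordinates of $y$.

We claim that $\Phi$ attains a minimum. Given $y$, number the edges $1,\dots,m$ so that $y_1\geq\dots\geq y_m$, and let $S_i=\{1,\dots,i\}$. Build a spanning tree $T$ by scanning the edges in this order and keeping each edge that does not close a cycle. Then $|T\cap S_i|=v(H)-c(S_i)$. The numbers $d_i=|T\cap S_i|-\tau i$ therefore satisfy $d_0=d_m=0$ and, by \eqref{rank}, $d_i\geq1/m$ for $0<i<m$. Keeping only the term of $T$ inside the logarithm gives
\[
\Phi(y)\;\geq\;\sum_{i=1}^m y_i(d_i-d_{i-1})
\;=\;\sum_{i=1}^{m-1}(y_i-y_{i+1})\,d_i
\;\geq\;\frac{y_1-y_m}{m}.
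\]
Hence the set of $y$ with $\min_f y_f=0$ and $\Phi(y)\leq\Phi(0)$ is compact. A minimum of $\Phi$ on this set is a minimum on all of $\R^E$, which proves the claim.

For an invertible matrix $L$, a vector $a$ and a real number $s$, we have $\det(L+s\,aa^\top)=(1+s\,a^\top L^{-1}a)\det L$. So at a minimum of $\Phi$, every edge $f$ satisfies
\[
0=\frac{\partial\Phi}{\partial y_f}=w_f\,a_f^\top L(w)^{-1}a_f-\tau. \qedhere
\]
\end{proof}

\section{Rounding}\label{rounding}

\subsection{Real Solutions}

The next lemma says that arbitrary prescribed differences along the edges can be realized modulo $1$, up to a small error. Its proof follows the argument for flows in \cite{Jafari,Naserasr}.

\begin{lemma}\label{correction}
Let $H$ be a reduced multigraph with an orientation, and let $\beta\in\R^{E(H)}$. There are $x\in\R^{V(H)}$ and $z\in\Z^{E(H)}$ such that, for every edge $f$ directed from $u$ to $v$,
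\[
|x_v-x_u-\beta_f-z_f|\leq\frac{1-\tau(H)}{2}.
\]
\end{lemma}

\begin{proof}
Fix a root $r$, take $w$ from Lemma \ref{weights}, and write $L=L(w)$ and $\tau=\tau(H)$. Choose $x\in\R^{V(H)\setminus\{r\}}$ and $z\in\Z^{E(H)}$ to minimize
\[
\sum_{g\in E(H)}w_g\,\varepsilon_g^2,\qquad\text{where }\varepsilon_g=a_g^\top x-\beta_g-z_g .
\]
The minimum exists: for fixed $x$, the best $z$ gives the value $\sum_g w_g\operatorname{dist}(a_g^\top x-\beta_g,\Z)^2$, which is continuous and has period $1$ in each coordinate of $x$. Differentiating in $x$ with $z$ fixed, we find that
\begin{equation}\label{stationary}
\sum_g w_g\,\varepsilon_g\,a_g=0 .
\end{equation}

Fix an edge $f$, and let $h=w_fL^{-1}a_f$. By the choice of $w$,
\begin{equation}\label{unit}
a_f^\top h=\tau
\qquad\text{and}\qquad
\sum_g w_g(a_g^\top h)^2=h^\top Lh=w_f\,h^\top a_f=w_f\tau .
\end{equation}
Let $\sigma\in\{1,-1\}$. Replace $x$ by $x+\sigma h$ and $z_f$ by $z_f+\sigma$. This replaces $\varepsilon$ by $\varepsilon+\sigma\delta$, where $\delta_f=a_f^\top h-1$ and $\delta_g=a_g^\top h$ for $g\neq f$. By \eqref{stationary} and \eqref{unit},
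\[
\sum_g w_g\,\varepsilon_g\delta_g=-w_f\varepsilon_f
\qquad\text{and}\qquad
\sum_g w_g\,\delta_g^2=w_f\tau-2w_f\tau+w_f=w_f(1-\tau).
\]
The sum of squares thus changes by $w_f(1-\tau-2\sigma\varepsilon_f)$. By minimality, this is non-negative for both values of $\sigma$, and so $|\varepsilon_f|\leq(1-\tau)/2$.
\end{proof}

\subsection{Integer Solutions}

We now round. Placing the rounding threshold in the widest gap between fractional parts gains the term $2/v(H)$ in the next lemma. This is in the spirit of the classical fact that the circular chromatic number of $G$ is a fraction with numerator at most $v(G)$ \cite{Vince,BH}.

\begin{lemma}\label{integer}
Let $n$ be a positive integer, and let $H$ be a reduced multigraph with an orientation such that
\[
n(1-\tau(H))<1+\frac{2}{v(H)}.
\]
For every $b\in\Z^{E(H)}$ there is a map $\psi:V(H)\to\Z$ such that, for every edge $f$ directed from $u$ to $v$,
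\[
\psi(v)-\psi(u)\equiv b_f\text{ or }b_f+1\pmod n .
\]
\end{lemma}

\begin{proof}
Let $k=v(H)$. Apply Lemma \ref{correction} with $\beta_f=(b_f+\frac12)/n$, and put $y=nx$. For every edge $f$ directed from $u$ to $v$,
\begin{equation}\label{near}
\Big|y_v-y_u-b_f-nz_f-\frac12\Big|\leq\frac{n(1-\tau(H))}{2}<\frac12+\frac1k .
\end{equation}
The $k$ coordinates of $y$, viewed on the circle $\R/\Z$, miss some open arc of length $1/k$. Adding a common constant to them preserves \eqref{near}, so we may assume that all their fractional parts lie in $[0,1-\frac1k]$.

Let $\psi(v)=\lfloor y_v\rfloor$. Then $\psi(v)-\psi(u)$ differs from $y_v-y_u$ by at most $1-\frac1k$. By \eqref{near}, the integer $j=\psi(v)-\psi(u)-b_f-nz_f$ satisfies $|j-\frac12|<\frac32$. Hence $j\in\{0,1\}$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{general}]
Let $n=2t+1$, and assume the inequality fails for $G$. By Lemma \ref{basic}, $G$ is connected and has at least two vertices. Dividing by $e(G)$, our assumption becomes
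\[
n(1-\tau(G))<1+\frac{2}{v(G)}.
\]
Among the quotients $H$ of $G$ with $\tau(H)\geq\tau(G)$, of which $G$ is one, choose $H$ with the fewest vertices. Any quotient $H'$ of $H$ with fewer vertices has $\tau(H')<\tau(G)\leq\tau(H)$, so $H$ is reduced. Since $\tau(H)\geq\tau(G)$ and $v(H)\leq v(G)$, the multigraph $H$ satisfies the inequality in Lemma \ref{integer}.

For $v\in V(G)$, let $[v]\in V(H)$ be the part containing $v$. Each part induces a proper subgraph of $G$, and so there is a map $\phi:V(G)\to\Z$ that restricts to a colouring of every part. Orient the edges of $G$ arbitrarily, and let $H$ inherit the orientation. Each edge $f$ of $H$ comes from an edge of $G$, directed from $u$ to $v$ say; set
\[
b_f=t+\phi(u)-\phi(v).
\]
Let $\psi$ be given by Lemma \ref{integer}, and define $\phi'(v)=\phi(v)+\psi([v])$.

On each part, $\phi'$ differs from $\phi$ by a constant and so is a colouring. If $f$ is directed from $u$ to $v$ and $[u]\neq[v]$, then
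\[
\phi'(v)-\phi'(u)=t-b_f+\psi([v])-\psi([u])\equiv t\text{ or }t+1\pmod n .
\]
Thus $\phi'$ is a colouring of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
By Lemma \ref{basic}, $e(G)>v(G)$. So by Theorem \ref{general}, the integer $2t\,e(G)-(2t+1)(v(G)-1)$ is greater than $2$, and hence at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G\notin\{C_3,C_5\}$, Lemma \ref{basic} gives $e(G)\geq v(G)+2$. In particular $G$ is not a cycle, so Corollary \ref{linear} with $t=3$ gives $6e(G)\geq7v(G)-4$. Therefore
\[
15e(G)-17v(G)+2=2\big(6e(G)-7v(G)+4\big)+3\big(e(G)-v(G)-2\big)\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{surface}]
A counterexample contains a $C_{2t+1}$-critical subgraph $G$, which is $2$-connected by Lemma \ref{basic}. Embed $G$ in the projective plane, with $F$ faces. Euler's formula gives $v(G)-e(G)+F\geq1$, and the girth condition gives $(4t+2)F\leq2e(G)$. Hence $2t\,e(G)\leq(2t+1)(v(G)-1)$, contrary to Theorem \ref{general}.
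\end{proof}

\section{Open Questions}\label{open}

Theorem \ref{general} holds with equality for $C_{2t-1}$ when $t\geq2$. Corollary \ref{linear} is attained for every $t$ by the following graph, which for $t=3$ is one of the examples in \cite{PS}. Take two $(2t+1)$-cycles that meet exactly in an edge $xy$. Let $p$ and $p'$ be the two neighbours of $x$ other than $y$, and join them by a new path of length $2t-1$. The resulting graph $G$ has $6t-2$ vertices and $6t$ edges.

A colouring is bijective on each of the two cycles, so it would give $p$ and $p'$ the same colour. It would then map the new path to a closed walk of length $2t-1$ in $C_{2t+1}$, which is impossible. So $G$ has a $C_{2t+1}$-critical subgraph $G'$. As $G$ has no cycle shorter than $2t+1$, Lemma \ref{basic} gives $e(G')\geq v(G')+2$, and since $G$ is $2$-connected this forces $G'=G$.

For large graphs we expect that Corollary \ref{linear} can be improved. Motivated by subdivisions of Ore's critical graphs, Postle and Smith-Roberge asked the following, which our argument does not settle.

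\begin{question}[\cite{PS}]\label{ore}
For $t\geq3$, is it true that $(2t^2+2t-1)\,e(G)\geq t(2t+3)\,v(G)-(t+1)(2t-1)$ whenever $G$ is $C_{2t+1}$-critical?
\end{question}

The edge density proposed here exceeds the density $\frac{2t+1}{2t}$ of Corollary \ref{linear} by $\frac{1}{2t(2t^2+2t-1)}$. For $t=3$, the remaining gap is $\frac{27}{23}-\frac76=\frac1{138}$. A first step towards Question \ref{ore} would be to decide whether, for each $t\geq3$, only finitely many graphs attain equality in Corollary \ref{linear}.

\end{document}
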